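# A short proof of the Piene–Shapiro theorem on composition loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piene and Shapiro found birational models and degree formulas for the loci of decomposable polynomials and decomposable rational maps. We give a short, self-contained proof of their theorem. All its embedding and birationality assertions follow from one derivative at $t^{rs}$, so no monodromy is needed. The Jacobian of the left factor then reduces the rational degree to the same projective-bundle computation as the polynomial degree. The proof also shows that the models are the normalizations, and it gives a simpler formula for the rational degree.

## 1. The theorem and what is new

We work over $\mathbb C$. Fix $r,s\ge2$, and put $k=rs$ and $d=2(r+s-2)$. Let $V_n$ be the space of polynomials in $t$ of degree at most $n$, identified with binary forms of degree $n$. Angle brackets denote linear spans, and a *pencil* is a two-dimensional subspace. Projective spaces and bundles parametrize lines. Let $\mathcal S$ be the tautological subbundle on $\operatorname{Gr}(2,V_s)$.

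**Polynomials.** Put $W_n=\langle t,\dots,t^{n-2},t^n\rangle$, so that $W_2=\langle t^2\rangle$. The monic polynomials of degree $n$ in $W_n$ form an affine chart $\widetilde{\mathcal P}_n\simeq\mathbb A^{n-2}$ of $\mathbb P(W_n)$. Let $\mathcal D_{r,s}\subset\widetilde{\mathcal P}_k$ consist of the polynomials $G\circ H$ with $\deg G=r$ and $\deg H=s$. The normalized composition map is
$$
\iota:\mathbb A^{r-1}\times\widetilde{\mathcal P}_s\to\widetilde{\mathcal P}_k,
\qquad (b,H)\mapsto H^r+b_{r-1}H^{r-1}+\dots+b_1H .
$$

**Rational maps.** Let $\mathcal C_s\subset\operatorname{Gr}(2,V_k)$ consist of the pencils $\langle P,Q\rangle$ such that $P/Q=g\circ h$ for rational functions $g,h$ of degrees $r,s$. Put $w_i=(r-i)x+iy$ for $0\le i\le r$, and
$$
P_{r,s}(x,y)=\sum_{0\le i<j\le r}\frac{(w_i+w_j)^d}{\prod_{l\ne i,j}(w_i-w_l)(w_j-w_l)} .
$$

**Theorem 1** (Piene–Shapiro [PS, Theorem 1.1, detailed in Theorems 6.2 and 6.8]).

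**(a)** *The map $\iota$ is a closed embedding with image $\mathcal D_{r,s}$. The closure $\overline{\mathcal D}_{r,s}\subset\mathbb P^{k-2}$ is the birational image of $\mathbb P(\mathcal E)$, where $\mathcal E=\mathcal O(-1)\oplus\dots\oplus\mathcal O(-r)$ on $\mathbb P^{s-2}$. Its degree is the Stirling number of the second kind $S(r+s-2,r)$.*

**(b)** *The closure $\overline{\mathcal C}_s\subset\operatorname{Gr}(2,V_k)$ is the birational image of the Grassmann bundle $\operatorname{Gr}_2(\operatorname{Sym}^r\mathcal S)$. It has dimension $d$ and codimension $2(r-1)(s-1)$. The function $P_{r,s}$ is a symmetric polynomial of degree $2s-2$, and the Plücker degree is*
$$
\deg\overline{\mathcal C}_s=[x^sy^{s-1}]\,(x-y)P_{r,s}(x,y).
$$

### Earlier work

The closed embedding in (a) is due to von zur Gathen and Matera [GM1, Theorem 2.2], who use the Newton–Taylor decomposition algorithm. For the locus of all monic compositions, without centering, they bounded the degree between $S(r+s-1,r)$ and $r^{r+s-1}$ [GM2, §3].

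The two models and the exact degrees are due to [PS], which contains the only proof of Theorem 1 that I know of. Its longest part is the birationality in (b). That argument constructs covers by Riemann's existence theorem and separates their branch values. It then proves that a general composite has monodromy $S_s\wr S_r$ and determines the block systems of this group [PS, Lemmas 4.2 and 4.3, proofs of Theorems 4.5, 5.5 and 6.8]. The results of [PS] on finite-orbit correspondences are independent of Theorem 1 and are not treated here.

### What is new

The proof below makes three replacements.

| Step | In [PS] | Here |
|---|---|---|
| Birationality in (b) | Riemann existence, wreath-product monodromy, block systems | One derivative at $t^k$ (Lemma 3) |
| Embedding and birationality in (a) | The Newton–Taylor theorem, quoted | The same lemma |
| Degree in (b) | The Gysin formula for Grassmann bundles, quoted, and Schur polynomials | A Jacobian, and the projective-bundle formula already needed for (a) |

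The two models and the one-line computation of the degree in (a) are kept from [PS].

The proof also gives more than Theorem 1. Let $\mathsf h_n$ be the complete homogeneous symmetric polynomial of degree $n$, and put
$$
\kappa_r=\frac{(2r-2)!}{r!\,(r-1)!},\qquad u_l=(2r-l)x+ly\quad(1\le l\le 2r-1).
$$
Thus $\kappa_r=1,2,5,14,\dots$ for $r=2,3,4,5,\dots$ are the Catalan numbers.

**Theorem 2.** *The two models in Theorem 1 are the normalizations of $\overline{\mathcal D}_{r,s}$ and $\overline{\mathcal C}_s$. Moreover,*
$$
\deg\overline{\mathcal C}_s=\kappa_r\cdot[x^sy^{s-1}]\,(x-y)\,\mathsf h_{2s-2}(u_1,\dots,u_{2r-1}). \tag{1}
$$
*In particular, $\kappa_r$ divides $\deg\overline{\mathcal C}_s$.*

The general techniques are classical. Testing for an embedding on a single fibre is standard, and Ye [Y] used an immersion argument to prove that the iteration map on rational functions is generically injective. The Jacobian map on pencils is the Wronski map, whose degree is known to be a Catalan number [EH, Go]. We reprove this below. In [PS, Corollary 6.10] the Wronskian of the composite interprets the degree. Here the Wronskian of the left factor computes it.

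### Tools

We use Nakayama's lemma, the fact that a proper morphism with finite fibres is finite, and the basic properties of Chern classes [F, §§3.1–3.2]. These properties are the projection formula, the Whitney formula with Chern roots, and the following identity, which [F] takes as the definition of Chern classes.

Let $\mathcal V$ be a vector bundle of rank $m$, let $\pi$ be the projection of $\mathbb P(\mathcal V)$ to the base, and let $\xi=c_1(\mathcal O_{\mathbb P(\mathcal V)}(1))$. If $v_1,\dots,v_m$ are the Chern roots of $\mathcal V^*$, then
$$
\pi_*\sum_{a\ge0}\xi^a=\frac1{c(\mathcal V)},
\qquad\text{that is,}\qquad
\pi_*\xi^{m-1+n}=\mathsf h_n(v_1,\dots,v_m). \tag{2}
$$
No result on decompositions, and no result of [PS], is assumed.

## 2. The models

If $\Lambda=\langle A,B\rangle\subset V_s$ is a pencil, then $A/B$ is nonconstant, so the products $A^jB^{r-j}$ are linearly independent. Hence $\operatorname{Sym}^r\Lambda\subset V_k$, and
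$$
X:=\operatorname{Gr}_2(\operatorname{Sym}^r\mathcal S)
=\{(\Lambda,M)\in\operatorname{Gr}(2,V_s)\times\operatorname{Gr}(2,V_k):M\subset\operatorname{Sym}^r\Lambda\}.
$$
This is a smooth irreducible projective variety of dimension $2(s-1)+2(r-1)=d$. Put $\Psi(\Lambda,M)=M$.

**Lemma 3.** *The morphism $\Psi$ is finite. It is a closed embedding over an open set $U\subset\operatorname{Gr}(2,V_k)$ that contains $\langle F,1\rangle$ for every polynomial $F$ of degree $k$.*

*Proof.* **Fibres.** Binary forms split into linear factors, so every element of $\operatorname{Sym}^r\Lambda$ is a product of $r$ elements of $\Lambda$. Suppose that a pencil $\langle P,Q\rangle$ lies in $\operatorname{Sym}^r\Lambda$. The $2r$ factors of $P$ and $Q$ are not all proportional, so they span $\Lambda$. Since $P$ and $Q$ have finitely many divisors up to scalars, $\Psi$ has finite fibres and is therefore finite.

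For $M_0=\langle t^k,1\rangle$, the factors have degree at most $s$, so they must be scalar multiples of $t^s$ and of $1$. Thus the fibre over $M_0$ is the single point $p_0=(\langle t^s,1\rangle,M_0)$.

**Derivative.** In the standard Grassmannian charts around $p_0$, the pencil $\Lambda$ has the basis
$$
A=t^s+\alpha,\qquad B=1+\beta,\qquad \alpha,\beta\in\langle t,\dots,t^{s-1}\rangle,
$$
and $M$ has the basis
$$
A^r+\sum_{0<j<r}\gamma_jA^jB^{r-j},\qquad B^r+\sum_{0<j<r}\varepsilon_jA^jB^{r-j}.
$$
The terms of first order in $(\alpha,\beta,\gamma,\varepsilon)$ are
$$
r\,t^{k-s}\alpha+\sum_{0<j<r}\gamma_jt^{js},\qquad r\beta+\sum_{0<j<r}\varepsilon_jt^{js}.
$$
All exponents here lie strictly between $0$ and $k$. Those coming from $\alpha,\beta$ are not divisible by $s$, and those coming from $\gamma,\varepsilon$ are. So both expressions vanish modulo $M_0$ only if $\alpha,\beta,\gamma,\varepsilon$ all vanish. Thus the differential of $\Psi$ at $p_0$ is injective.

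**Conclusion.** The scheme-theoretic fibre over $M_0$ is therefore one reduced point. Since $\Psi$ is finite, this says that the fibre of the coherent sheaf $\Psi_*\mathcal O_X$ at $M_0$ is spanned by $1$. Let $U$ be the open set on which $\mathcal O\to\Psi_*\mathcal O_X$ is surjective. Then $\Psi$ is a closed embedding over $U$, and $M_0\in U$ by Nakayama's lemma.

The substitutions $t\mapsto\lambda t$, with $\lambda\ne0$, commute with $\Psi$ and so preserve $U$. If $\deg F=k$, then $\langle F(\lambda t),1\rangle\to M_0$ as $\lambda\to\infty$. Hence this pencil lies in $U$ for some $\lambda$, and then also for $\lambda=1$. ∎

### The model in (b)

Take a point of $X$, and write $\Lambda=\langle A,B\rangle$ and $M=\langle C(A,B),D(A,B)\rangle$ with binary forms $C,D$ of degree $r$. Then $M$ defines the map $g\circ h$, where $h=A/B$ has degree at most $s$ and $g(z)=C(z,1)/D(z,1)$ has degree at most $r$. If $g\circ h$ has degree $k$, both bounds are attained, so $M\in\mathcal C_s$. Conversely, every point of $\mathcal C_s$ arises in this way, by writing $g$ and $h$ in lowest terms.

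So $\mathcal C_s$ is the intersection of the closed irreducible set $\Psi(X)$ with the open set of pencils defining maps of degree $k$. It contains $M_0$, and hence $\overline{\mathcal C}_s=\Psi(X)$. By Lemma 3, the map $X\to\overline{\mathcal C}_s$ is finite and birational. The dimension of $\overline{\mathcal C}_s$ is therefore $d$, and its codimension is $2(k-1)-d=2(r-1)(s-1)$.

### The model in (a)

For $0\ne H\in W_s$, the powers $H,\dots,H^r$ are linearly independent. They lie in $W_k$, since none has a constant term or a term in $t^{k-1}$. As $H^j$ is homogeneous of degree $j$ in $H$, they span a subbundle of $W_k\otimes\mathcal O$ on $\mathbb P(W_s)$ isomorphic to $\mathcal E$. Thus
$$
\mathbb P(\mathcal E)=\{([H],[F])\in\mathbb P(W_s)\times\mathbb P(W_k):F\in\langle H,\dots,H^r\rangle\}.
$$
The closed embeddings $[H]\mapsto\langle H,1\rangle$ and $[F]\mapsto\langle F,1\rangle$ identify $\mathbb P(\mathcal E)$ with a closed subvariety of $X$. The second projection $\psi:\mathbb P(\mathcal E)\to\mathbb P(W_k)$ becomes the restriction of $\Psi$. By Lemma 3, $\psi$ is finite and is a closed embedding over $\widetilde{\mathcal P}_k$.

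A polynomial $\sum_{j=1}^r b_jH^j$ has degree $k$ exactly when $\deg H=s$ and $b_r\ne0$. So $\psi^{-1}(\widetilde{\mathcal P}_k)$ is the dense chart $\mathbb A^{r-1}\times\widetilde{\mathcal P}_s$ in which $H$ is monic of degree $s$ and $b_r=1$. On this chart $\psi=\iota$. Hence $\iota$ is a closed embedding, and $\psi$ is birational onto the closure of the image of $\iota$.

That image is contained in $\mathcal D_{r,s}$. Conversely, let $F=G\circ H\in\mathcal D_{r,s}$. By absorbing an affine map into $G$, we can make $H$ monic with $H(0)=0$. Then $G$ is monic, $G(0)=0$, and $r\,[t^{s-1}]H=[t^{k-1}]F=0$. So $F$ lies in the image of $\iota$.

Both models are smooth, and both map finitely and birationally onto their images. They are therefore the normalizations, as Theorem 2 asserts.

## 3. The degrees

### The degree in (a)

We have $\psi^*\mathcal O(1)=\mathcal O_{\mathbb P(\mathcal E)}(1)$. The Chern roots of $\mathcal E^*$ are $1,2,\dots,r$ times the hyperplane class. By birationality and (2),
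$$
\deg\overline{\mathcal D}_{r,s}=\int_{\mathbb P(\mathcal E)}\xi^{r+s-3}=\mathsf h_{s-2}(1,\dots,r)=S(r+s-2,r).
$$
For the last equality, note that $\mathsf h_n(1,\dots,r)=\mathsf h_n(1,\dots,r-1)+r\,\mathsf h_{n-1}(1,\dots,r)$. This is the recursion for $S(n+r,r)$, with the same initial values. Part (a) is proved.

### The degree in (b)

We need one classical formula, and we include its standard proof by projective bundles (compare [DP]).

**Lemma 4.** *Let $n\ge2$, and let $x,y$ be the Chern roots of the dual tautological bundle on $\operatorname{Gr}(2,V_n)$. For a symmetric form $\Phi$ of degree $2n-2$,*
$$
\int_{\operatorname{Gr}(2,V_n)}\Phi(x,y)=[x^ny^{n-1}]\,(x-y)\Phi(x,y).
$$
*In particular, $\operatorname{Gr}(2,V_r)$ has Plücker degree $\binom{2r-2}{r-1}-\binom{2r-2}{r}=\kappa_r$.*

*Proof.* On $\mathbb P(V_{n-1})=\mathbb P^{n-1}$, consider the bundle $\mathcal Q=(V_n\otimes\mathcal O)/\mathcal O(-1)$ of rank $n$. A point of $\mathbb P(\mathcal Q)$ is a pencil $\Lambda\subset V_n$ together with a line in $\Lambda\cap V_{n-1}$. So $\mathbb P(\mathcal Q)\to\operatorname{Gr}(2,V_n)$ is birational, and we can integrate on $\mathbb P(\mathcal Q)$.

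There we may take $y$ to be the hyperplane class of $\mathbb P^{n-1}$, and $x=\xi$. Since $1/c(\mathcal Q)=1-y$, formula (2) gives $\pi_*x^{n-1}=1$, $\pi_*x^n=-y$, and $\pi_*x^a=0$ for all other $a$. The integral is thus $[x^{n-1}y^{n-1}]\Phi-[x^ny^{n-2}]\Phi$, as claimed. For the last assertion, take $n=r$ and $\Phi=(x+y)^{2r-2}$. ∎

We now replace the Grassmann bundle $X$ by a projective bundle. Regard $C,D\in\operatorname{Sym}^r\Lambda$ as forms in a basis $A,B$ of $\Lambda$, and take their Jacobian:
$$
C\wedge D\longmapsto
\Bigl(\frac{\partial C}{\partial A}\frac{\partial D}{\partial B}-\frac{\partial C}{\partial B}\frac{\partial D}{\partial A}\Bigr)\otimes(A\wedge B).
$$
By the chain rule, this does not depend on the basis. It defines a bundle map
$$
\textstyle\bigwedge^2\operatorname{Sym}^r\mathcal S\longrightarrow\mathcal N:=\operatorname{Sym}^{2r-2}\mathcal S\otimes\det\mathcal S .
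$$
By Euler's identity, the Jacobian at $B=1$ equals $rD^2\,\partial(C/D)/\partial A$. This is nonzero when $C,D$ are linearly independent. We therefore obtain a morphism over $\operatorname{Gr}(2,V_s)$,
$$
J:X\to\mathbb P(\mathcal N),\qquad J^*\mathcal O(1)=\Psi^*\mathcal O(1).
$$
The two line bundles agree because both have fibre $(\bigwedge^2M)^*$ at $(\Lambda,M)$.

Over each $\Lambda$, the map $J$ is a morphism $\operatorname{Gr}(2,V_r)\to\mathbb P^{2r-2}$ between varieties of the same dimension, and it pulls $\mathcal O(1)$ back to the Plücker bundle. Its degree is $\kappa_r$ by Lemma 4. Hence $J$ has degree $\kappa_r$.

The Chern roots of $\mathcal N^*$ are $(2r-2-i)x+iy+(x+y)=u_{i+1}$ for $0\le i\le2r-2$. Since $\Psi$ is birational onto $\overline{\mathcal C}_s$, formula (2) gives
$$
\deg\overline{\mathcal C}_s=\int_XJ^*\xi^d
=\kappa_r\int_{\mathbb P(\mathcal N)}\xi^d
=\kappa_r\int_{\operatorname{Gr}(2,V_s)}\mathsf h_{2s-2}(u_1,\dots,u_{2r-1}).
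$$
By Lemma 4, this is (1). Theorem 2 is proved.

### Recovering the form stated in Theorem 1

It remains to check the elementary identity
$$
P_{r,s}=\kappa_r\,\mathsf h_{2s-2}(u_1,\dots,u_{2r-1}). \tag{3}
$$
Put $\delta=x-y$. Then $w_i+w_j=u_{i+j}$, and both $(w_i)$ and $(u_l)$ are arithmetic progressions with difference $-\delta$. Hence
$$
\prod_{l\ne i,j}(w_i-w_l)(w_j-w_l)=\frac{(-1)^{i+j-1}\,\delta^{2r-2}\,(r!)^2}{(j-i)^2\binom ri\binom rj},
\qquad
\prod_{m\ne l}(u_l-u_m)=\frac{(-1)^{l-1}\,\delta^{2r-2}\,(2r-2)!}{\binom{2r-2}{l-1}} .
$$
With $p=(1+z)^r$ and $\theta=z\,\partial/\partial z$, we have
$$
\sum_{i<j}(j-i)^2\binom ri\binom rj z^{i+j}
=p\,\theta^2p-(\theta p)^2=p^2\,\theta\Bigl(\frac{rz}{1+z}\Bigr)=rz(1+z)^{2r-2}.
$$
The coefficient of $z^l$ here is $r\binom{2r-2}{l-1}$. Collecting the terms of $P_{r,s}$ with $i+j=l$ therefore gives
$$
P_{r,s}=\frac{r\,(2r-2)!}{(r!)^2}\sum_{l=1}^{2r-1}\frac{u_l^{\,d}}{\prod_{m\ne l}(u_l-u_m)} .
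$$
The constant is $\kappa_r$. The sum is $\mathsf h_{2s-2}(u_1,\dots,u_{2r-1})$, as one sees by taking the coefficient of $z^{2s-2}$ in the partial fraction expansion
$$
\prod_l\frac1{1-u_lz}=\sum_l\frac{u_l^{\,2r-2}}{\prod_{m\ne l}(u_l-u_m)}\cdot\frac1{1-u_lz}.
$$
This proves (3). Exchanging $x$ and $y$ permutes the $u_l$, so $P_{r,s}$ is a symmetric polynomial of degree $2s-2$. Together with (1), this completes the proof of Theorem 1. ∎

### Examples

Formula (1) gives the following values, which agree with the table in [PS, §6].

| $(r,s)$ | $\mathsf h_{2s-2}(u_1,\dots,u_{2r-1})$ | $\deg\overline{\mathcal C}_s$ |
|---|---|---|
| $(2,2)$ | $25x^2+46xy+25y^2$ | $46-25=21$ |
| $(3,2)$ | $140x^2+260xy+140y^2$ | $2(260-140)=240$ |
| $(2,3)$ | $301x^4+956x^3y+1326x^2y^2+956xy^3+301y^4$ | $1326-956=370$ |
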